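\documentclass{article}
\usepackage[left=2.4cm,right=2.4cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.markings}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\sgn}{\mathrm{sgn}}

\tikzset{
  dir/.style={decoration={markings,mark=at position .6 with {\arrow{>}}},
              postaction={decorate}},
  bv/.style={draw,circle,fill=black,inner sep=0pt,minimum size=5pt},
  wv/.style={draw,circle,fill=white,inner sep=0pt,minimum size=5pt}}

\title{Dimers, networks, and Euler's formula}
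\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Izosimov's theorem, which expresses the characteristic
polynomial of the boundary measurement matrix of a perfect network on a torus
through the characteristic polynomial of the dimer model. The original proof
builds complex Kasteleyn signs out of angles on a flat torus. We use an ordinary
Kasteleyn orientation and no geometry. Once the rim of the network is replaced
by a directed cycle, Euler's formula shows that this orientation supplies the
signs of all paths. The boundary measurement matrix then appears in a Schur
complement of the Kasteleyn matrix, and the theorem follows.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
A graph on a torus gives rise to a cluster integrable system in two ways.
Goncharov and Kenyon \cite{GK} obtain Hamiltonians by counting dimer covers.
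Gekhtman, Shapiro, Tabachnikov, and Vainshtein \cite{GSTV} obtain them by
counting directed paths in the perfect networks of Postnikov \cite{Pos}.
Izosimov \cite{Iz} showed that the resulting classes of systems are the same,
by establishing an identity between the two characteristic polynomials. The aim
of this paper is to give a simpler proof of that identity.

The linear algebra involved is well understood. In a disk, perfect orientations
correspond to matchings \cite{PSW}, and Postnikov's parametrization is obtained
from a Kasteleyn matrix by row reduction \cite{Sp}. Abenda \cite{Ab} identified
the Kasteleyn signs in a disk with signs defined by winding and intersection
numbers. On the torus, Affolter, George, and Ramassamy \cite[Theorem~1.2]{AGR}
described the spectral curve of a minimal graph by a matrix built from a Schur
complement, and pointed out its close relation to boundary measurements. The
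difficulty in Izosimov's identity lies in the signs: a network with directed
cycles may have infinitely many paths, and each must be counted with its
prescribed sign. This is the part of the argument that we replace.

\paragraph{The dimer polynomial.}
By a \textit{toric graph} we mean a finite graph on an oriented torus all of
whose faces are open disks. Multiple edges are allowed. Let $\Gamma$ be a
bipartite toric graph with equally many black and white vertices. Reading all
edges from white to black, we regard edge weights as representing a class in
$H^1(\Gamma,\C^*)$. The \textit{characteristic polynomial} $K(\lambda,\mu)$ is
the determinant of the Kasteleyn matrix of $\Gamma$, recalled in
Section~\ref{sec:kas}. It depends on a homology basis and a spin structure, and
is considered up to a monomial factor. Its coefficients are, apart from signs,
the Goncharov-Kenyon Hamiltonians \cite{KOS,GK}.

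\paragraph{The boundary measurement matrix.}
A \textit{perfect toric network} $\N$ is a weighted directed toric graph with
black and white vertices, in which exactly one edge enters each white vertex
and exactly one edge leaves each black vertex. Let $\gamma_1$ (the
\textit{rim}) and $\gamma_2$ (the \textit{cut}) be simple closed curves in
general position with respect to $\N$ that meet once, with intersection number
$\langle\gamma_1,\gamma_2\rangle=1$. We assume that the rim is \textit{ideal}:
the edges always cross it in the same direction. The cut is oriented so that it
crosses in this direction too. A network with an ideal rim is called
\textit{admissible}.

Open the torus along the rim into a cylinder. The $i$th crossing point of $\N$
with the rim becomes source $i$ on one boundary circle and sink $i$ on the
other. Whenever an edge is divided, its weight is factored among the pieces.
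The \textit{boundary measurement matrix} is
\[
M_{ij}(\lambda):=\sum\nolimits_\gamma \sgn(\gamma)\,
\lambda^{\ind(\gamma)}\,\wt(\gamma),
\]
where $\gamma$ runs over the directed paths from source $i$ to sink $j$,
$\wt(\gamma)$ is the product of the weights along $\gamma$, and
$\ind(\gamma):=\langle\gamma,\gamma_2\rangle$. A different factorization of the
weights conjugates $M$ by a diagonal matrix. The sign is determined by two
rules concerning the lift of $\gamma$ to the universal covering:
\begin{enumerate}
\item[(S1)] if the lift is simple, i.e.\ repeats no vertex, then
$\sgn(\gamma)=1$;
\item[(S2)] erasing a simple directed cycle from the lift changes the sign.
\end{enumerate}
This is the convention of \cite[Section~5]{Iz}. That of \cite{GSTV} differs by
$\lambda\mapsto-\lambda$ and is covered in Remark~\ref{rem:conv}. We treat the
weights as independent variables, so $M_{ij}$ is a formal power series in them.
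It is a rational function \cite{GSV}, as the proof below will also show.

\paragraph{The bipartite graph of a network.}
On each edge of $\N$ whose ends have the same color, place a vertex of the
other color. The result is a bipartite perfect network, and its underlying
graph is the graph $\Gamma$ \textit{associated} with $\N$. We call the edges
directed from black to white \textit{dimers}. By perfectness, every vertex lies
on exactly one dimer. Since $\N$ and $\Gamma$ are the same topological space,
there is a natural isomorphism $\Psi\colon H^1(\N,\C^*)\to H^1(\Gamma,\C^*)$.
It inverts the weights of the dimers and keeps the other weights.

\paragraph{The main result.}
We prove the following statement. The networks in \cite{Iz} have no univalent
vertices, but we will not need that assumption.

\begin{theorem}[{Izosimov \cite[Theorem~1.1]{Iz}}]\label{thm}
Let $\N$ be an admissible perfect toric network with a given ideal rim and cut,
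and let $\Gamma$ be the associated bipartite graph. Then there is a spin
structure for which
\[
\det(I-\mu M(\lambda))=\Psi^*\left(\frac{K(\lambda,\mu)}{K(\lambda,0)}\right).
\]
Here the characteristic polynomial $K$ of $\Gamma$ is taken in the basis formed
by the rim and the cut, and is scaled so that the lowest power of $\mu$ in it
is $\mu^0$.
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[dashed] (0,3)--(5.2,3)--(5.2,0);
\draw[dashed,dir] (0,0)--(5.2,0) node[pos=.3,below]{cut};
\draw[dashed,dir] (0,0)--(0,3) node[pos=.8,left]{rim};
\node[wv,label=below:$w_1$] (w1) at (0.7,1.3) {};
\node[bv,label=below left:$b_2$] (b2) at (2,1.3) {};
\node[wv,label=below:$w_2$] (w2) at (3.2,1.3) {};
\node[bv,label=below:$b_1$] (b1) at (4.5,1.3) {};
\draw[dir] (0,1.3)--(w1);
\draw[dir] (w1)--(b2) node[midway,above]{$x$};
\draw[dir] (b2)--(w2);
\draw[dir] (w2)--(b1);
\draw[dir] (b1)--(5.2,1.3);
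\draw[dir] (w2) to[out=120,in=60] (b2);
\node at (2.6,1.95) {$y$};
\draw[dir] (w2)--(3.6,3) node[midway,right]{$z$};
\draw[dir] (3.6,0)--(b2);
\end{tikzpicture}
\caption{A network with directed cycles. Unlabeled edges have weight $1$.}
\label{fig:ex}
\end{figure}

\begin{example}\label{ex}
In Figure~\ref{fig:ex}, a path from the source to the sink may return from
$w_2$ to $b_2$ any number of times. A return along $y$ closes a contractible
cycle and changes the sign, while a return along $z$ goes around the cylinder.
Hence $M=x\sum_{t\ge0}(z\lambda-y)^t=x/(1+y-z\lambda)$. Reversing the edge $y$
gives a Kasteleyn orientation, whose Kasteleyn matrix is
\[
\begin{pmatrix}-\mu^{-1}&x\\ 1&-1-y+z\lambda\end{pmatrix}.
\]
So $K=1+y-z\lambda-\mu x$, and $K(\lambda,\mu)/K(\lambda,0)=1-\mu M$. Notice
that a path picks up a minus sign exactly when it runs against the Kasteleyn
orientation.
\end{example}

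\paragraph{Outline of the proof.}
The proof in \cite{Iz} goes from the network to the Kasteleyn signs. It draws
the network with straight edges on a flat torus, admits complex Kasteleyn
markings, and constructs one from half-angles. Sums of angles are then used to
check both the Kasteleyn conditions and the sign rules.

We go in the opposite direction. A Kasteleyn orientation is already part of the
definition of $K$, and we show that, once it is suitably normalized, the last
observation in Example~\ref{ex} holds for every network.
Section~\ref{sec:kas} fixes notation. In Section~\ref{sec:signs} we derive both
sign rules from Euler's formula. The parity count used there is Kasteleyn's
\cite{Kas}; see \cite{CR} for its development on surfaces. The step we add is
to insert a directed cycle along the rim, which lets the same count compare
paths with different endpoints. In Section~\ref{sec:proof} we take a Schur
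complement, as is done in \cite{AGR} and, in another form, in
\cite[Section~4]{Iz}.

\section{The Kasteleyn matrix of a network}\label{sec:kas}

\paragraph{Kasteleyn orientations.}
An edge has two sides, each belonging to a face (possibly the same one). If the
edge is oriented, exactly one of these sides runs clockwise around its face.

\begin{definition}
An orientation of a toric graph is \textit{Kasteleyn} if each face has an odd
number of clockwise sides.
\end{definition}

Every toric graph with an even number of vertices has such an orientation
\cite[Theorem~3.1]{CR}. This standard fact, which the definition of $K$
presupposes, is all we use from dimer theory. To \textit{flip} an orientation
along a generic closed curve is to reverse each edge as many times as the curve
crosses it. The curve leaves every face as often as it enters, so flips
preserve the Kasteleyn property. A \textit{spin structure} is a Kasteleyn
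orientation up to flips along small circles around vertices.

Given a Kasteleyn orientation of $\Gamma$, put $k(e)=1$ if it directs $e$ from
white to black, and $k(e)=-1$ otherwise. Then $K:=\det\mathcal K$, where the
\textit{Kasteleyn matrix} is
\begin{equation}\label{eq:K}
\mathcal K_{ij}:=\sum\nolimits_e k(e)\,\wt(e)\,
\lambda^{\langle e,\gamma_2\rangle}\mu^{\langle\gamma_1,e\rangle}.
\end{equation}
The sum is over the edges joining the $i$th white vertex to the $j$th black
one, each read from white to black.

\paragraph{Subdividing edges.}
Subdivision does not change $M$, so in Theorem~\ref{thm} we may take $\N$ to be
bipartite. We may also replace an edge $wb$ by a chain $wb'w'b$. Indeed, given
a Kasteleyn orientation of the new graph, direct $wb$ the way an odd number of
its three pieces point. This is a Kasteleyn orientation of the old graph. If
the pieces contribute $p,q,r$, in this order, to the new matrix \eqref{eq:K},
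then $wb$ contributes $-pr/q$ to the old one. Subtracting $p/q$ times row $w'$
from row $w$ shows that the two determinants differ by the monomial $\pm q$.

After enough such subdivisions, a thin closed collar of the rim meets $\N$
exactly in $n$ dimers
\[
e_i\colon b_i\to w_i,\qquad i=1,\dots,n,
\]
which run across the collar, miss the cut, and are numbered in cyclic order. We
assume this from now on. Note that $n\ge1$, because the faces are disks. We
give the whole weight of $e_i$ to the half that ends at the sink. Call a
directed path from $w_i$ to $b_j$, where $i,j\le n$, a \textit{passage} if it
avoids $e_1,\dots,e_n$. Passages are just the source-to-sink paths without
their first and last half-edges.

\section{Signs of paths from a Kasteleyn orientation}\label{sec:signs}

\paragraph{Comparing two orientations.}
Given a Kasteleyn orientation, put $s(e)=1$ if it agrees on $e$ with the
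direction of the network, and $s(e)=-1$ otherwise. For a path or a cycle, let
$s$ be the product over its edges, counted with multiplicity. The word
``directed'' always refers to the direction of the network.

\begin{proposition}\label{prop}
There is a Kasteleyn orientation such that $s(e_1)=\dots=s(e_n)=1$ and
$s(\gamma)=\sgn(\gamma)$ for every passage $\gamma$.
\end{proposition}

The proof applies the following form of Kasteleyn's count twice.

\begin{lemma}\label{lem}
Lift a bipartite perfect toric network, with any Kasteleyn orientation, to the
plane. Let $C$ be a simple cycle in the lift, not necessarily directed, such
that no dimer joins a vertex of $C$ to a vertex strictly inside $C$. If the
network directs $c$ edges of $C$ clockwise, then $s(C)=(-1)^{c+1}$.
\end{lemma}

\begin{proof}
Let $V,E,F$ be the numbers of vertices, edges, and faces strictly inside $C$.
Euler's formula gives $V-E+F=1$, and $V$ is even because the dimers pair up the
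inner vertices. Let $c'$ be the number of edges of $C$ that are clockwise in
the Kasteleyn orientation. Counting the clockwise sides of the inner faces, we
get $F\equiv E+c'\pmod 2$. So $c'$ is odd. The number of edges of $C$ on which
the two orientations disagree has the parity of $c+c'$, and the lemma follows.
\end{proof}

\paragraph{A directed cycle along the rim.}
The edges $e_1,\dots,e_n$ divide the collar into $n$ rectangles. In each of
them draw the diagonal $w_i\to b_{i+1}$, with indices modulo $n$. This creates
a simple directed cycle isotopic to the rim,
\[
Z\colon\quad b_1\to w_1\to b_2\to w_2\to\dots\to b_n\to w_n\to b_1 .
\]
The enlarged network $\N^+$ is bipartite and perfect, and has the same dimers
as $\N$. It is toric, since each new edge splits a disk into two disks. Erasing
such an edge merges two faces and removes one clockwise side, so a Kasteleyn
orientation of $\N^+$ restricts to one of $\N$. Passages are still understood
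to be paths in $\N$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!15] (0.9,0) to[out=0,in=180] (6,1) -- (6.9,1) -- (6,2) -- (6.9,2)
  -- (6,3) to[out=180,in=0] (0.9,2) -- (0,2) -- (0.9,1) -- (0,1) -- cycle;
\foreach \j in {0,1,2,3}{
  \node[bv] (lb\j) at (0,\j) {};  \node[wv] (lw\j) at (0.9,\j) {};
  \node[bv] (rb\j) at (6,\j) {};  \node[wv] (rw\j) at (6.9,\j) {};
  \draw[dir] (lb\j)--(lw\j);      \draw[dir] (rb\j)--(rw\j);}
\foreach \j/\k in {0/1,1/2,2/3}{
  \draw[dashed,dir] (lw\j)--(lb\k); \draw[dashed,dir] (rw\j)--(rb\k);}
\draw[thick,dir] (lw0) to[out=0,in=180] (rb1);
\draw[thick,dir] (lw2) to[out=0,in=180] (rb3);
\node at (3.6,0.15) {$P$};
\node at (3.3,2.85) {$Q$};
\node at (0.45,-0.5) {$Z_0$};
\node at (6.45,-0.5) {$Z_1$};
\end{tikzpicture}
\caption{Comparing two passages. The added diagonals are dashed, and $C$ is the
boundary of the shaded disk.}
\label{fig:strip}
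\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop}]
Choose a Kasteleyn orientation of $\N^+$. The cut crosses $Z$ an odd number of
times, so by flipping along it if necessary we get $s(Z)=1$. Flips around
successive vertices of $Z$ then make $s=1$ on all edges of $Z$ but one, and
hence on that one as well. In particular, $s(e_i)=1$ for $i\le n$. It remains
to make $s$ obey the two rules that determine $\sgn$.

\smallskip
\textit{Rule} (S2). Let $C$ be a simple directed cycle in the plane. At each of
its vertices, $C$ has an incoming and an outgoing edge, and by perfectness one
of them is the dimer at that vertex. So Lemma~\ref{lem} applies. The number $c$
is either zero or the length of $C$, hence even. Thus $s(C)=-1$, for any
Kasteleyn orientation.

\smallskip
\textit{Rule} (S1). Consider the strip between two consecutive lifts $Z_0,Z_1$
of $Z$, both pictured as directed upward (Figure~\ref{fig:strip}). A passage
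leaves the collar on one side and stays outside it until it arrives at the
other side. So it has a lift that starts on $Z_0$, ends on $Z_1$, and otherwise
lies in the open strip. Let $P,Q$ be two such lifts, both simple. Moving $Q$
far upward by a deck transformation, we may assume that it lies above $P$.

There are now two directed routes from the start of $P$ to the end of $Q$: one
follows $P$ and then $Z_1$, and the other follows $Z_0$ and then $Q$. Together
they form a simple cycle $C$, on which one route is clockwise and the other
counterclockwise. Each route leads from a white vertex to a black one and so
has odd length. Hence $c$ is odd. The dimer at an intermediate vertex of $P$ or
$Q$ lies on that path, and the dimer at any other vertex of $C$ lies on $Z_0$
or $Z_1$. None of them enters the interior of $C$. Since $s=1$ on the edges of
$Z$, Lemma~\ref{lem} gives
\[
s(P)\,s(Q)=s(C)=1 .
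\]
So $s$ takes the same value on all passages with a simple lift. If this value
is $-1$, flip along a parallel copy of the rim lying just outside the collar.
That curve misses $Z$ and crosses every passage an odd number of times, so the
value becomes $1$. The restriction of the resulting orientation to $\N$ has the
required properties.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take the orientation from Proposition~\ref{prop}. Label the remaining dimers
$e_i\colon b_i\to w_i$ by indices $i>n$, which numbers all the vertices. For an
edge $e$, with the direction and weight it has in $\N$, put
\[
a(e):=s(e)\,\wt(e)\,
\lambda^{\langle e,\gamma_2\rangle}\mu^{\langle\gamma_1,e\rangle}.
\]
By \eqref{eq:K}, an edge directed from white to black contributes $a(e)$ to
$\Psi^*\mathcal K$. A dimer contributes $-1/a(e)$, because it has $k(e)=-s(e)$,
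its weight is inverted, and it is read backward. Multiplying the $j$th column
of $\Psi^*\mathcal K$ by the monomial $-a(e_j)$, for every $j$, we therefore
obtain the matrix $I-A$, where
\[
A_{ij}:=\sum_{e\colon w_i\to b_j}a(e)\,a(e_j)
\]
counts the directed two-edge paths from $w_i$ to $w_j$. The variable $\mu$
occurs only in $a(e_1),\dots,a(e_n)$, and there to the first power. Separating
the indices $1,\dots,n$ from the others, we can write
\[
A=\begin{pmatrix}\mu X&Y\\ \mu U&W\end{pmatrix}
\]
with $X,Y,U,W$ independent of $\mu$. The determinant of $I-W$ is nonzero, being
a polynomial in the weights with constant term $1$.

A passage from $w_i$ to $b_j$, followed by $e_j$, is the same thing as a
sequence of two-edge paths leading from $w_i$ to $w_j$ in which all
intermediate white vertices have indices greater than $n$. By
Proposition~\ref{prop}, the product of the $a(e)$ along it is $\mu$ times the
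corresponding term of $M_{ij}(\lambda)$. Thus
\[
M(\lambda)=X+\sum_{t\ge0}YW^tU=X+Y(I-W)^{-1}U .
\]
In other words, $I-\mu M(\lambda)$ is the Schur complement of the block $I-W$
in $I-A$, and so
\[
\det(I-A)=\det(I-W)\,\det(I-\mu M(\lambda)).
\]
The left-hand side is a monomial multiple of $\Psi^*\det\mathcal K$. It is a
polynomial in $\mu$ whose value at $\mu=0$ is $\det(I-W)\neq0$. Hence it is
$\Psi^*K(\lambda,\mu)$ in the normalization of the theorem, and
$\det(I-W)=\Psi^*K(\lambda,0)$. Dividing by the latter completes the proof.
\end{proof}

\begin{remark}\label{rem:conv}
In \cite{GSTV}, a path that is simple on the cylinder has sign $(-1)^{\ind}$,
and erasing any simple cycle on the cylinder changes the sign. The function
$(-1)^{\ind}s$ obeys these rules. Only a non-contractible simple cycle $C$ on a
source-to-sink path needs checking. Such a cycle has index $\pm1$ and separates
the sources from the sinks. Take a simple path from a source to $C$ and one
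from $C$ to a sink, each meeting $C$ only once, and join them along $C$, with
or without an extra full turn. Both results have simple lifts, so $s(C)=1$, as
needed. The matrix of \cite{GSTV} is therefore $M(-\lambda)$. A flip along the
cut replaces $\lambda$ by $-\lambda$ in \eqref{eq:K}, so Theorem~\ref{thm}
holds in that convention too.
\end{remark}

\end{document}
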